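\documentclass[12pt]{article}
\title{Optimal regularity of the center stable manifolds around line solitary waves of the Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Mcs}{{\mathcal M}_{cs}}
\newcommand{\RTL}{\R\times\T_L}
\newcommand{\norm}[1]{\lVert #1\rVert}

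\begin{document}
\maketitle

\begin{abstract}
Yamazaki constructed $C^1$ center stable manifolds around the unstable line solitary waves of the Zakharov--Kuznetsov equation on $\RTL$. We prove that, for every unstable speed and every $k$, the manifold is $C^k$ within distance $\kappa/k$ of the wave in the energy space, and that the $k$-th derivative of its graph function is bounded there by $K^k(k!)^2$. The factor $(k!)^2$ is optimal for every speed, so the manifold is never analytic. The radius $1/k$ is optimal for the critical speeds, for which the manifold is not $C^\infty$ in any neighborhood of the wave. The upper bound follows from an estimate for complex valued solutions, and the lower bounds from a resonant interaction of three waves of high transverse frequency.
\end{abstract}

\section{Introduction}

This paper concerns the Zakharov--Kuznetsov equation on a cylinder,
\begin{equation}\label{ZK}
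u_t+\partial_x(\Delta u+u^2)=0,\qquad (t,x,y)\in\R\times\RTL,
\end{equation}
where $\T_L=\R/2\pi L\Z$ and $u$ is real valued. Its mass and energy
\[
M(u)=\int u^2\,dxdy,\qquad E(u)=\int\Bigl(\frac12|\nabla u|^2-\frac13u^3\Bigr)dxdy
\]
are conserved. The equation was introduced in \cite{ZK} as a model of ion-acoustic waves in a magnetized plasma. Molinet and Pilod \cite{MP} proved that it is globally well-posed in $H^1(\RTL)$ with a smooth flow map, and we always use their solutions.

The Korteweg--de Vries soliton
\[
Q_c(x-ct),\qquad Q_c(x)=\frac{3c}2\cosh^{-2}\Bigl(\frac{\sqrt c\,x}2\Bigr),
\]
solves \eqref{ZK} and is called a line solitary wave. Yamazaki \cite{Y1} showed that it is orbitally and asymptotically stable for $c\le 4/(5L^2)$ and unstable for $c>4/(5L^2)$. At each speed $4n^2/(5L^2)$, $n\in\N$, a branch of transversely modulated waves bifurcates from the line solitary waves. These speeds are called \emph{critical}. Pelinovsky \cite{P} derived a normal form for the dynamics near the first of them.

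The solutions which remain close to an unstable wave form its center stable manifold. Such manifolds were constructed for the Klein--Gordon equation by Bates and Jones \cite{BJ} and by Nakanishi and Schlag \cite{NS}, and for the three dimensional cubic Schr\"odinger equation by Schlag \cite{S}. For the latter equation, Beceanu \cite{B} obtained a real analytic manifold in $\dot H^{1/2}$. For the supercritical generalized KdV equations, Jin, Lin and Zeng \cite{JLZ} obtained manifolds which are $C^k$ in a neighborhood depending on $k$. Finite dimensional examples show that such a dependence cannot always be avoided \cite{vS,Si}. For \eqref{ZK}, the best regularity known to us is $C^1$. It is due to Yamazaki, in \cite{Y2} for the non-critical speeds and in \cite{Y3} for the critical ones.

We need some notation. Fix $c^*>4/(5L^2)$ and put
\[
Q=Q_{c^*},\qquad \LL=-\Delta+c^*-2Q,\qquad A=\partial_x\LL,\qquad (\tau_qu)(x,y)=u(x-q,y).
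\]
We write $\norm{\cdot}$ for the norm of $H^1=H^1(\RTL)$ and for the associated norms of linear and multilinear maps, and we set $N_{c^*}(\delta)=\{u:\inf_q\norm{u-\tau_qQ}<\delta\}$. Let $E_+$ be the finite dimensional unstable space of $A$, let $P_+$ be the spectral projection onto it, and let $X=(I-P_+)H^1$. Yamazaki's result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Y2}, \cite[Theorem 1.1]{Y3}}]\label{thm-Y}
There is a $C^1$ manifold $\Mcs\subset H^1$, invariant under $\tau_q$ and the forward flow, with the following properties.
\begin{enumerate}
\item[\rm(a)] Near $Q$ it is the graph $\{Q+h+G(h)\}$ of a $C^1$ map $G$ from a neighborhood of $0$ in $X$ to $E_+$, and $G(0)=0$.
\item[\rm(b)] For each $\varepsilon>0$ there is $\delta>0$ such that the solutions starting in $\Mcs\cap N_{c^*}(\delta)$ stay in $N_{c^*}(\varepsilon)$ for $t\ge0$.
\item[\rm(c)] For some $\varepsilon_0>0$, every solution starting in $N_{c^*}(\varepsilon_0)\setminus\Mcs$ leaves $N_{c^*}(\varepsilon_0)$ at a positive time.
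\end{enumerate}
\end{theorem}

Our main theorem gives the higher regularity of this manifold and its limits.

\begin{theorem}\label{thm-main}
Let $c^*>4/(5L^2)$. There are $\kappa,K>0$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For every $k\ge1$, the map $G$ is $C^k$ on $\{h\in X:\norm h<\kappa/k\}$, and on this ball
\[\norm{D^kG(h)}\le K^k(k!)^2 .\]
\item[\rm(ii)] The derivatives at the line solitary wave satisfy
\[\limsup_{k\to\infty}\Bigl(\frac{\norm{D^kG(0)}}{(k!)^2}\Bigr)^{1/k}>0 .\]
\item[\rm(iii)] If $c^*$ is critical, $0<\sigma<\kappa$ and $k\ge K/\sigma$, then $G$ is not $C^k$ in any neighborhood of $Q_{c^*+\sigma}-Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (b) and (c), $\Mcs$ is locally unique. Thus the limitations (ii) and (iii) cannot be removed by a different construction.
\end{remark}

\begin{remark}
Statements (i) and (ii) hold for all unstable speeds, but we prove the optimality of the radius only for the critical ones. We do not know whether $G$ is $C^\infty$ on a fixed ball when $c^*$ is not critical.
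\end{remark}

A graph has the same regularity as its graph function. Hence translation invariance gives the following consequence.

\begin{corollary}
Let $c^*>4/(5L^2)$. There is $\kappa'>0$ such that $\Mcs\cap N_{c^*}(\kappa'/k)$ is a $C^k$ manifold for every $k$. The Taylor series of $G$ at $0$ has Gevrey order exactly $2$, and $\Mcs$ is not real analytic at $Q$. If $c^*$ is critical, then the supremum of the $\delta$ for which $\Mcs\cap N_{c^*}(\delta)$ is $C^k$ is comparable to $1/k$ as $k\to\infty$.
\end{corollary}

To prove (i), we approximate $G$ by holomorphic maps on shrinking complex balls, as in Bernstein's inverse theorems of approximation theory. The main point is to control complex valued perturbations of size $1/T$ during a time $T$. There are two obstacles. The conservation laws are not coercive for complex solutions, and the position and the critical amplitude move by $O(1)$ and $O(T^{-1/2})$ during this time. We use a norm adapted to these scales, and we split the remainder into a free wave and a part lying in the weighted space of Pego and Weinstein \cite{PW}. This splitting follows an idea of Mizumachi \cite{Mi}.

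The reason for (ii) and (iii) is that the position of the wave at a late time depends sensitively on the data. It is not clear that $G$ detects this position, because the equation is translation invariant. We therefore test $D^3G$ on three waves of high transverse frequency. They hardly interact with the solitary wave, but their cubic interaction creates a prescribed low frequency wave at a prescribed time. Nonlinear interactions are used in a similar way to create sources in inverse problems \cite{KLU}. Then (ii) reduces to the fact that an eigenfunction is not entire, and (iii) to the drift of solutions which leave a weakly unstable line solitary wave.

Section 2 collects the linear estimates and defines a family of profiles. Section 3 estimates real and complex solutions near $Q$. Section 4 proves (i). Section 5 computes the cubic interaction, and Section 6 proves (ii) and (iii).

\section{Preliminaries}

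From now on we use the frame moving with speed $c^*$, in which \eqref{ZK} becomes
\begin{equation}\label{eq}
u_t=A_0u-\partial_x(u^2),\qquad A_0=\partial_x(-\Delta+c^*).
\end{equation}
Spaces and multilinear maps are complexified when necessary, and $(f,g)=\int fg$ is the \emph{bilinear} pairing. Constants may depend on $c^*$ and $L$. We put $\cL=-\partial_x^2+c^*-2Q$, $\partial_cQ=\partial_cQ_c|_{c=c^*}$ and $S=E+\frac{c^*}2M$.

We recall some facts from \cite[Section 2]{Y2} and \cite[Proposition 2.1]{Y3}. The lowest eigenvalue of $\cL$ is $-5c^*/4$, with eigenfunction $Q^{3/2}$. Let $n_0\ge1$ be the largest integer with $n_0^2/L^2<5c^*/4$. If $c^*$ is critical, put $n_*=n_0+1$, and let $Z=(Z_1,Z_2)$ consist of $Q^{3/2}\cos\frac{n_*y}L$ and $Q^{3/2}\sin\frac{n_*y}L$, normalized in $L^2$. Put also $Y_j=\int_{-\infty}^xZ_j\,dx'$. \emph{If $c^*$ is not critical, the symbols $Z,Y,a,g$ are to be deleted everywhere.} The kernel of $\LL$ is spanned by $Q_x,Z_1,Z_2$. Moreover $A\partial_cQ=-Q_x$, and
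\[
m_1=(\partial_cQ,Q)>0,\qquad m_2=(Z_j,Y_j)=\frac12\int_{\T_L}\Bigl(\int_\R Z_j\,dx\Bigr)^2dy>0 .
\]
For $1\le n\le n_0$, the operator $\partial_x(\cL+n^2/L^2)$ has a simple eigenvalue $\lambda_n>0$ with an eigenfunction $f_n\in H^\infty(\R)$. These are all the eigenvalues of $A$ with positive real part. The functions
\[F_n^{\pm,0}=\pm f_n(\pm x)\cos\frac{ny}L,\qquad F_n^{\pm,1}=\pm f_n(\pm x)\sin\frac{ny}L\]
are eigenfunctions of $A$ for $\pm\lambda_n$. They can be normalized by $(F_n^{+,j},\LL F_n^{-,j})=1$, and then $P_\pm u=\sum_{n,j}(u,\LL F_n^{\mp,j})F_n^{\pm,j}$. Finally, if $v$ is real, $P_\pm v=0$ and
\begin{equation}\label{orth}
(v,Q)=(v,Q_x)=(v,Z_1)=(v,Z_2)=0,
\end{equation}
then
\begin{equation}\label{coer}
(\LL v,v)\gtrsim\norm v^2 .
\end{equation}

These facts imply
\begin{equation}\label{growth}
\norm{e^{tA}h}\lesssim(1+t)\norm h,\qquad h\in X,\ t\ge0.
\end{equation}
Indeed, write $z=e^{tA}h=P_-z+\sigma\partial_cQ+z_0+v$ with $z_0\in\ker\LL$ and $v$ as in \eqref{coer}. The first term decays. The conservation of $(z,Q)$ and $(\LL z,z)$ bounds $\sigma$ and $v$, and then $\dot z_0$ is bounded.

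Let $\lambda_*=\min\lambda_n$. By the asymptotics of ordinary differential equations, we can fix $0<\alpha<\sqrt{c^*}/4$ such that the $f_n$ and their derivatives are $O(e^{-4\alpha|x|})$. Put $\varpi=1/\cosh(\alpha x)$.

The symbol of $A_0$ is $i\omega$, where $\omega(\xi,\eta)=\xi(\xi^2+\eta^2+c^*)$. Since $\partial_\xi\omega\gtrsim1+\xi^2+\eta^2$, Plancherel's theorem in $t$ and duality give the global smoothing estimates
\begin{equation}\label{kato}
\norm{\varpi e^{tA_0}u_0}_{L^2(\R;H^2)}\lesssim\norm{u_0},\qquad
\Bigl\lVert\int_0^te^{(t-t')A_0}f\,dt'\Bigr\rVert\lesssim\norm{\varpi^{-1}f}_{L^2(0,t;L^2)} .
\end{equation}
Fix $b>1/2$ close to $1/2$. For an interval $I$ of length at most $1$ with left end $t_1$, let $\cX(I)$ be the restriction to $I$ of the space with norm $\norm{e^{-tA_0}u}_{H^b(\R;H^1)}$, and let $\mathcal If=\int_{t_1}^te^{(t-t')A_0}f\,dt'$. Then
\begin{equation}\label{bourgain}
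\begin{gathered}
\norm{e^{(t-t_1)A_0}u_0}_{\cX(I)}\lesssim\norm{u_0},\qquad
\norm{\mathcal If}_{\cX(I)}\lesssim|I|^{1-b}\norm f_{L^2(I;H^1)},\\
\norm{\mathcal I\partial_x(uv)}_{\cX(I)}\lesssim\norm u_{\cX(I)}\norm v_{\cX(I)},\\
\norm u_{L^\infty(I;H^1)}+\norm{\varpi u}_{L^2(I;H^2)}\lesssim\norm u_{\cX(I)} .
\end{gathered}
\end{equation}
The bilinear estimate is that of \cite{MP}. The others are standard (see \cite[Section 3]{Y2}), the last one being transferred from \eqref{kato}. By contraction on short intervals, the flow of \eqref{eq} on any fixed time interval extends holomorphically to a complex neighborhood of $Q$, with values in the spaces $\cX(I)$. Its derivative at $Q$ is $e^{tA}$. By the identity theorem, $(u,u)$ is also conserved for these complex solutions.

Let $H^s_\beta$ be the space with norm $\norm{e^{\beta x}f}_{H^s}$, and let $L^2_\beta=H^0_\beta$. The next lemma rests on the virial identity of Martel \cite{Ma} and Martel--Merle \cite{MM}, which was applied to \eqref{ZK} in \cite{Y1}.

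\begin{lemma}\label{lem-spec}
Let $0<\beta\le\alpha$. On $H^s_\beta$ there is a decomposition $I=P_++\Pi_0+\Pi_1$ into projections commuting with $A$, where the range $E_0$ of $\Pi_0$ is spanned by $Q_x,\partial_cQ,Z_1,Z_2$. There is $\gamma_0>0$ such that, for $s\in\{0,1,2\}$ and $-\gamma_0\le\gamma\le\lambda_*$, the solutions of $z_t=Az+f$ satisfy
\begin{equation}\label{stable}
\norm{e^{-\gamma t}\Pi_1z}_{L^\infty H^{s-1}_\beta\cap L^2H^s_\beta}\lesssim\norm{\Pi_1z(0)}_{H^{s-1}_\beta}+\norm{e^{-\gamma t}\Pi_1f}_{L^2H^{s-2}_\beta}
\end{equation}
on $[0,t_1]$, uniformly in $t_1$. Moreover,
\begin{equation}\label{pi0}
\norm{\Pi_0z}\lesssim\norm{\Pi_1z}_{L^2_\beta}+|(z,Q)|+|(z,Q_x)|+|(z,Z)| .
\end{equation}
\end{lemma}

\begin{proof}
The symbol of $e^{\beta x}A_0e^{-\beta x}$ has real part
\begin{equation}\label{symbol}
-\beta(3\xi^2+\eta^2+c^*-\beta^2).
\end{equation}
Hence, for every integer $s$,
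\begin{equation}\label{energy}
\frac d{dt}\norm z_{H^{s-1}_\beta}^2+C^{-1}\norm z_{H^s_\beta}^2\le C\norm z_{H^{s-1}_\beta}^2+C\norm f_{H^{s-2}_\beta}^2 ,
\end{equation}
and $e^{tA}$ is smoothing for $t>0$. The semigroup $e^{tA_0}$ decays exponentially on $L^2_\beta$, and $e^{tA}-e^{tA_0}$ is compact by Duhamel's formula and the decay of $Q$. So $e^{tA}$ is quasi-compact. By \cite[Section V.3]{EN}, the spectrum of $A$ in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and $e^{tA}$ decays exponentially on the complementary spectral subspace.

Let $f(x)e^{i\eta y}\in L^2_\beta$ be an eigenfunction with $\operatorname{Re}\lambda\ge0$. By \eqref{symbol}, the characteristic equation $\nu^3-(c^*+\eta^2)\nu+\lambda=0$ has no root with $-\sqrt{c^*}<\operatorname{Re}\nu<0$. Thus $f$ decays exponentially as $x\to\infty$. As $x\to-\infty$, it equals $Be^{i\xi x}$ plus an exponentially decaying function, and the first term can occur only if $\lambda=i\omega(\xi,\eta)$ with $\xi\in\R$. In particular, if $\operatorname{Re}\lambda>0$, then $f\in L^2$ and $\lambda$ is one of the $\lambda_n$.

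Suppose that $\lambda=i\omega(\xi,\eta)$, and put $z=(\cL+\eta^2)f$, so that $\lambda f=z'$. Multiply by $\bar z$, integrate over $(-R,\infty)$, take the real part and let $R\to\infty$. This gives
\[\xi\,\omega(\xi,\eta)|B|^2=-\tfrac12(\xi^2+\eta^2+c^*)^2|B|^2 ,\]
so $B=0$. Next, $\lambda z=(\cL+\eta^2)z'$. The function $\varphi=-Q'/Q$ satisfies $\varphi'=Q/3$ and $\varphi^2=c^*-2Q/3$, and integration by parts gives
\[
0=\operatorname{Re}\int\varphi\bar z\,(\cL+\eta^2)z'\,dx=-\frac12\int Q|z'+\varphi z|^2dx-\frac{\eta^2}6\int Q|z|^2dx .
\]
If $z\ne0$, then $\eta=0$ and $z$ is a multiple of $Q$. Then $\lambda z=\cL z'=0$, so $z'=\lambda f=0$, which is absurd. Hence $z=0$, $\lambda=0$, and the eigenfunction lies in $\ker\LL$.

Pairing with $\LL F_n^{-,j}$ excludes Jordan chains at $\lambda_n$. If $Af\in E_0$, then pairing with $Q$ and with $Y_j\in L^2_{-\beta}$ shows that $Af$ is a multiple of $Q_x$, so $f\in E_0$. Therefore $E_0$ is the generalized kernel.

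By smoothing, the projections act on all $H^s_\beta$, and $\norm{e^{tA}\Pi_1}_{H^{s-1}_\beta\to H^s_\beta}\lesssim e^{-2\gamma_0t}$ for $t\ge1$ and some $\gamma_0>0$. We split $f$ over unit time intervals, use \eqref{energy} for bounded times and this decay afterwards, and sum by Young's inequality. This proves \eqref{stable}. Finally, \eqref{pi0} holds because the functionals in \eqref{orth} vanish on $E_+$ and separate the points of $E_0$.
\end{proof}

We write $\norm z_{s,\beta,\gamma}=\norm{e^{-\gamma t}z}_{L^2(0,\infty;H^s_\beta)}$.

\begin{lemma}\label{lem-pert}
Let $0<\beta\le\alpha$, $0<\gamma<\lambda_*$ and $s\in\{0,1,2\}$. Assume that $\sup_t(|\ell(t)|+\norm{w(t)})$ is small, depending on $\beta$ and $\gamma$. If $z_0\in H^{s-1}_\beta$ and $\norm f_{s-2,\beta,\gamma}<\infty$, then the problem
\begin{equation}\label{pert}
z_t=Az+\partial_x((\ell+w)z)+f,\qquad z(0)\in z_0+E_+,
\end{equation}
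has a solution with
\[
\sup_te^{-\gamma t}\norm{z(t)}_{H^{s-1}_\beta}+\norm z_{s,\beta,\gamma}\lesssim\norm{z_0}_{H^{s-1}_\beta}+\norm f_{s-2,\beta,\gamma}.
\]
It is the only solution in $L^2_{\rm loc}([0,\infty);L^2_\beta)$ with $\norm{P_+z}_{0,\beta,\gamma}<\infty$.
\end{lemma}

\begin{proof}
If $\ell+w=0$, we use \eqref{stable}, the bound $\norm{e^{tA}\Pi_0}\lesssim1+t$, and the formula $P_+z(t)=-\int_t^\infty e^{(t-t')A}P_+f\,dt'$. The Sobolev inequalities give
\[\norm{\partial_x((\ell+w)z)}_{H^{s-2}_\beta}\lesssim(|\ell|+\norm w)\norm z_{H^s_\beta},\]
so the general case follows by a Neumann series. For a solution as in the last statement, the same estimates with $s=0$ bound $e^{-\gamma t}(I-P_+)z$ in $L^2(0,t_1;L^2_\beta)$ uniformly in $t_1$. Hence $\norm z_{0,\beta,\gamma}<\infty$, and uniqueness follows.
\end{proof}

The last lemma of this section is a holomorphic form of the Lyapunov--Schmidt reduction in \cite{Y1,P}. The fourth order positivity behind \eqref{quartic} is due to Yamazaki \cite{Y1,Y3}; we include a short verification.

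\begin{lemma}\label{lem-prof}
For small complex $p=(q,\sigma,a)$, $a=(a_1,a_2)$, there are holomorphic maps $\Phi(p)\in\varpi^3H^6$ and $g(\sigma,a)\in\mathbb C^2$, real for real $p$, such that
\begin{equation}\label{prof}
-\Delta\Phi+(c^*+\sigma)\Phi-\Phi^2=\tau_q(g\cdot Z).
\end{equation}
We have $\Phi(q,\sigma,0)=\tau_qQ_{c^*+\sigma}$ and $\tau_s\Phi(q,\sigma,a)=\Phi(q+s,\sigma,a)$ for small real $s$. In the critical case $\Phi$ is $2\pi L/n_*$-periodic in $y$. With $m(\sigma,a)=\frac12(\Phi,\Phi)-\frac12(Q,Q)$,
\begin{equation}\label{expand}
g=-\tfrac54\sigma a+O(|\sigma|^2|a|+|a|^3),\qquad m=m_1\sigma-\tfrac58a\cdot a+O(|\sigma|^2+|a|^4).
\end{equation}
For real $p$,
\begin{equation}\label{quartic}
\sigma^2+|a|^4\lesssim S(\Phi)-S(Q)+Cm^2 .
\end{equation}
\end{lemma}

\begin{proof}
Only the critical case needs a proof. Add $g_0\tau_qQ_x$ to the right side of \eqref{prof}, and impose $(\Phi,\tau_qZ)=a$ and $(\Phi,\tau_qQ_x)=0$. The operator $\LL:\varpi^3H^6\to\varpi^3H^4$ is Fredholm, with kernel and cokernel spanned by $Q_x,Z_1,Z_2$. So the implicit function theorem gives a unique holomorphic solution $(\Phi,g,g_0)$. Uniqueness and the identity theorem yield the stated symmetries and show that $g,g_0$ do not depend on $q$. For $q=0$ the function $\Phi$ is even in $x$, so $g_0=0$.

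The function $\mathcal S(\sigma,a)=S(\Phi)-S(Q)+\sigma m$ is invariant under rotations of $a$, and it satisfies $\partial_\sigma\mathcal S=m$ and $\nabla_a\mathcal S=g$. The lowest eigenvalue of $-\Delta+c^*+\sigma-2Q_{c^*+\sigma}$ in the mode $n_*$ is $-5\sigma/4$. Hence
\[
\mathcal S=\tfrac12m_1\sigma^2-\tfrac58\sigma|a|^2+m_4|a|^4+O((|\sigma|+|a|^2)^3),\qquad m_4=-\tfrac12(Z_1^2,\LL^{-1}Z_1^2).
\]
This gives \eqref{expand} and
\[S(\Phi)-S(Q)=-\tfrac12m_1\sigma^2+m_4|a|^4+O((|\sigma|+|a|^2)^3).\]
For \eqref{quartic} it suffices that this quadratic form in $(\sigma,|a|^2)$ be positive on the line $m_1\sigma=\frac58|a|^2$, that is, $2m_1m_4>25/64$.

By scaling we may take $c^*=1$. Let $\varsigma=\cosh^{-2}(x/2)$. Then $m_1=9\pi L$ and $Z_1^2=\frac{15}{64\pi L}\varsigma^3(1+\cos\frac{2n_*y}L)$. Also $\cL(\frac12\varsigma^2-\varsigma)=\varsigma^3$ and $\cL+4n_*^2/L^2\ge15/4$. Since $\int\varsigma^3(\frac12\varsigma^2-\varsigma)dx=-\frac{64}{63}$ and $\int\varsigma^6dx=\frac{1024}{693}$, we obtain
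\[
2m_1m_4\ge\frac92\Bigl(\frac{15}{32}\Bigr)^2\Bigl(\frac{64}{63}-\frac2{15}\cdot\frac{1024}{693}\Bigr)>\frac34 .\qedhere
\]
\end{proof}

The projections $P_\pm$ involve only the modes $1\le|n|\le n_0$ in $y$. They therefore annihilate $\Phi$, $Z$, and all their translates and derivatives. Note also that $D\Phi(0)$ is an isomorphism onto $E_0$.

\section{Estimates of solutions near the line solitary wave}

For small real $h\in X$, let $u^h$ be the solution of \eqref{eq} with $u^h(0)=Q+h+G(h)$. We first make Theorem \ref{thm-Y} (b) quantitative. For a path $p(t)$ we use the notation $\mu=(\dot q-\sigma,\dot\sigma,\dot a)$.

\begin{proposition}\label{prop-real}
There are real $C^1$ functions $q,\sigma,a$ of $t\ge0$, depending continuously on $h$, such that $u^h=\tau_q(\Phi(0,\sigma,a)+v)$, $v$ satisfies \eqref{orth}, and
\[|q(0)|+|\dot q|+|\sigma|+|a|^2+\norm v\lesssim\norm h\qquad(t\ge0).\]
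\end{proposition}

\begin{proof}
By Theorem \ref{thm-Y} (b) and the implicit function theorem, the decomposition exists, with $|\sigma|+|a|+\norm v\le\varepsilon$, where $\varepsilon\to0$ as $h\to0$. At $t=0$ all its components are $O(\norm h)$. With $\Phi$ and $D\Phi$ evaluated at $(0,\sigma,a)$, we have
\begin{equation}\label{veq}
v_t=Av+\partial_x\bigl((\dot q-2(\Phi-Q)-v)v\bigr)-D\Phi\,\mu+\partial_x(g\cdot Z).
\end{equation}
Differentiating \eqref{orth} gives
\begin{equation}\label{mod}
|\mu|\lesssim\norm{\varpi v}_{L^2}+|g| .
\end{equation}
Let $V=\sup_t\norm v$. By \eqref{veq}, $\partial_tP_\pm v=AP_\pm v+O(\varepsilon V)$. We integrate the equation of $P_-v$ forward from $0$, and that of the bounded function $P_+v$ backward from $\infty$. This gives $\norm{P_\pm v}\lesssim\norm h+\varepsilon V$. The conservation laws, \eqref{prof} and \eqref{orth} yield $|m|\lesssim\norm h+\varepsilon V$ and
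\[
O(\norm h^2)=S(u^h)-S(Q)=S(\Phi)-S(Q)-\sigma(\Phi-Q,v)+\tfrac12(\LL v,v)+O(\varepsilon V^2).
\]
We apply \eqref{quartic}, and \eqref{coer} to $v-P_+v-P_-v$. The result is
\[\sigma^2+|a|^4+\norm v^2\lesssim\norm h^2+\varepsilon(V^2+\sigma^2).\]
Taking the supremum in $t$ and using \eqref{mod} completes the proof.
\end{proof}

Every complex $u$ near $Q$ can be written uniquely as $u=\Phi(p)+v$ with small $p$ and with $v$ satisfying \eqref{orth}. The map $u\mapsto(p,v)$ is holomorphic. For an integer $T\ge1$ put
\[
|u|_T=T^{-1}|q|+|\sigma|+T^{-1/2}|a|+\norm v .
\]
Then $\norm{u-Q}\lesssim T|u|_T$ and $\norm{P_+u}\lesssim|u|_T$. The next proposition is the main step toward (i).

\begin{proposition}\label{prop-complex}
There are $\kappa_0,C_0>0$, independent of $T$, with the following property. If $u$ is a complex solution of \eqref{eq} on $[0,2T]$ and $W:=\sup_t|u(t)|_T\le\kappa_0/T$, then
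\[W\le C_0\epsilon,\qquad\text{where }\ \epsilon=|(I-P_+)u(0)|_T+\norm{P_+u(2T)} .\]
\end{proposition}

\begin{proof}
All time norms are taken on $[0,2T]$. We have $|p|\lesssim\kappa_0$ and
\[
v_t=A_0v-\partial_x(v^2)+f,\qquad f=-2\partial_x(\Phi(p)v)-D\Phi(p)\mu+\partial_x\tau_q(g\cdot Z).
\]
The bound \eqref{mod} holds again. By \eqref{expand},
\[|g|\lesssim T^{1/2}W(W+TW^2)\lesssim\kappa_0T^{-1/2}W.\]
Thus $|\mu|\lesssim W$, and with $V=\norm{\varpi v}_{L^2H^2}$,
\begin{equation}\label{c1}
\norm g_{L^2}\lesssim\kappa_0W,\qquad\norm\mu_{L^2}+\norm{\varpi^{-1}f}_{L^2L^2}\lesssim V+\kappa_0W .
\end{equation}

Divide $[0,2T]$ into $O(T)$ intervals $I$ of a small fixed length. Both $u-Q$ and $\Phi(p)-Q$ are $O(\kappa_0)$ in $\cX(I)$, and hence so is $v$. By \eqref{bourgain},
\[\norm v_{\cX(I)}\lesssim W+|I|^{1-b}\norm v_{\cX(I)}+\norm v_{\cX(I)}^2,\]
so that $\norm v_{\cX(I)}\lesssim W$. Define $r$ by
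\[r_t=A_0r-\partial_x(v^2),\qquad r(0)=(I-P_+)v(0).\]
The contribution of each $I$ to the Duhamel integral is $O(W^2)$ in $\cX(I)$, and it is a free wave after $I$. So \eqref{kato} and \eqref{bourgain} give
\begin{equation}\label{c2}
\norm r_{L^\infty H^1}+\norm{\varpi r}_{L^2H^2}\lesssim\epsilon+TW^2\le\epsilon+\kappa_0W .
\end{equation}

The function $z=v-r$ solves $z_t=A_0z+f$ with $z(0)\in E_+$, so it belongs to $L^2H^2_\alpha$. We rewrite its equation as $z_t=Az-D\Phi(0)\mu+f_1$, where
\[
f_1=-2\partial_x(Qr)-2\partial_x((\Phi(p)-Q)v)-(D\Phi(p)-D\Phi(0))\mu+\partial_x\tau_q(g\cdot Z).
\]
By \eqref{c1} and \eqref{c2}, $\norm{f_1}_{L^2L^2_\alpha}\lesssim\epsilon+\kappa_0(V+W)$. The term $D\Phi(0)\mu$ is annihilated by $\Pi_1$ and $P_+$. We estimate $\Pi_1z$ by \eqref{stable} with $\gamma=0$. We estimate $P_+z$ by integrating backward from $P_+z(2T)=P_+(u-r)(2T)$. We estimate $\Pi_0z$ by \eqref{pi0}, using that $z+r$ satisfies \eqref{orth}. Altogether,
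\[
V+\norm{P_+z}_{L^\infty H^1}\lesssim\epsilon+\kappa_0(V+W).
\]
For small $\kappa_0$ the term $\kappa_0V$ is absorbed. Then \eqref{kato}, \eqref{c1} and \eqref{c2} give
\[\norm v_{L^\infty H^1}+\norm\mu_{L^2}\lesssim\epsilon+\kappa_0W .\]

By the Cauchy--Schwarz inequality, $T^{-1/2}|a|$ obeys the same bound. For $\sigma$ we use the conservation of $m(\sigma,a)+(\Phi,v)+\frac12(v,v)$. Since $|\sigma|^2+|a|^2\lesssim\kappa_0W$, the expansion \eqref{expand} yields $|\sigma|\lesssim\epsilon+\kappa_0W$. Finally, $T^{-1}|q|\lesssim\epsilon+\sup|\sigma|+T^{-1/2}\norm\mu_{L^2}$. Hence $W\lesssim\epsilon+\kappa_0W$, and the proposition follows.
\end{proof}

\section{Smoothness of the center stable manifolds}

In this section we prove Theorem \ref{thm-main} (i). Fix a small real $h_0\in X$. With the function $q$ of Proposition \ref{prop-real} for $u^{h_0}$, put
\begin{equation}\label{frame}
\rho(t)=q(t)-q(0),\qquad\tilde u(t)=\tau_{-\rho(t)}u(t)\quad\text{for any function }u.
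\end{equation}
We begin with the usual cone property.

\begin{lemma}\label{lem-cone}
There are $t_0\in\N$ and $\varepsilon_1,\nu>0$ with the following property. Let $|\dot\rho|\le\varepsilon_1$, and let $t_1\geq 0$ be a multiple of $t_0$. Let $u,u'$ be complex solutions on $[0,t_1]$ such that $\tilde u,\tilde u'$ stay within $\varepsilon_1$ of $Q$ and $u(0)-u'(0)\in E_+$. Then
\[
\norm{u(t)-u'(t)}\lesssim e^{-\nu(t_1-t)}\norm{P_+(\tilde u-\tilde u')(t_1)},\qquad0\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{growth}, we can choose $t_0$ and $\Lambda\ge1$ such that $e^{t_0A}$ has norm at most $\Lambda$ on $X$ and expands $E_+$ by at least $4\Lambda$. The differences $d_j=(\tilde u-\tilde u')(jt_0)$ satisfy
\[d_{j+1}=\tau_{s_j}e^{t_0A}d_j+O(\varepsilon_1\norm{d_j}),\qquad|s_j|\le t_0\varepsilon_1.\]
Here $\tau_s$ is an isometry and $\norm{\tau_sP_+-P_+\tau_s}\lesssim|s|$. For small $\varepsilon_1$, induction gives $\norm{(I-P_+)d_j}\le\norm{P_+d_j}$ and $\norm{P_+d_{j+1}}\ge2\norm{P_+d_j}$. The intermediate times are covered by the Lipschitz continuity of the flow.
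\end{proof}

We next transfer Proposition \ref{prop-complex} to the frame \eqref{frame}. The coordinates $(p,v)$ are Lipschitz in $u$, and $\tau_su=\Phi(q+s,\sigma,a)+\tau_sv$. So, if $s\in\R$ and $T|u|_T+|s|+\norm w$ is small,
\begin{equation}\label{shift}
\begin{gathered}
|u+w|_T\le|u|_T+C\norm w,\qquad|\tau_su|_T\lesssim|u|_T+|s|/T,\\
\norm{P_+\tau_su}\le\norm{P_+u}+C|s|\,|u|_T .
\end{gathered}
\end{equation}
Apply Proposition \ref{prop-complex} to the solution $\tau_{-\rho(t_1)}u$ on $[t_1,t_1+2T]$. By \eqref{shift} we obtain $\kappa_1>0$ and $C_1\ge1$ such that the following holds.
\begin{itemize}
\item[$(*)$] Let $|\dot\rho|\le\epsilon\le\kappa_1/T$, and let $|\tilde u|_T\le\kappa_1/T$ on $[t_1,t_1+2T]$. Assume that $\norm{P_+\tilde u(t_1+2T)}\le\epsilon$, and that $|\tilde u(t_1)|_T$ or $|(I-P_+)\tilde u(t_1)|_T$ is at most $\epsilon$. Then $|\tilde u|_T\le C_1\epsilon$ on $[t_1,t_1+2T]$.
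\end{itemize}

Let $T$ be a large multiple of $t_0$. We choose three constants independently of $T$. First, put $\epsilon=\kappa_2/T$, where $\kappa_2\le\kappa_1/(2C_1)$ is so small that $|u|_T\le2C_1\epsilon$ implies $\norm{u-Q}\le\varepsilon_1/2$. Next, we take $\theta\le1/(8C_1)$ and $\kappa_3$ small, assume $\norm{h_0}<\kappa_3/T$, and define the complex balls
\[B_j=\{h\in X:\norm{h-h_0}<\theta^{j+1}\epsilon\},\qquad j\ge0 .\]
Proposition \ref{prop-real} gives $|\tilde u^{h_0}|_T\lesssim\norm{h_0}+(\norm{h_0}/T)^{1/2}$. So $\theta$ and $\kappa_3$ can be chosen such that
\begin{equation}\label{base}
|\tilde u^{h_0}|_T+\norm{P_+\tilde u^{h_0}}+|\dot\rho|\le\epsilon/4\quad(t\ge0),\qquad|Q+h|_T\le\epsilon\quad(h\in B_0).
\end{equation}

\begin{lemma}\label{lem-approx}
If $T$ is large enough, then for $j\ge0$ and $h\in B_j$ there is a unique complex solution $u=u_j[h]$ on $[0,(j+2)T]$ such that
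\begin{equation}\label{adm}
u(0)\in Q+h+E_+,\qquad P_+(\tilde u-\tilde u^{h_0})((j+2)T)=0,\qquad\sup_t|\tilde u|_T\le2C_1\epsilon .
\end{equation}
It is holomorphic in $h$, and $|\tilde u_j[h]|_T\le C_1\epsilon$ on $[jT,(j+2)T]$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem-cone}. Assume the lemma for all $i<j$. Let $h\in B_j$, and let $u$ satisfy \eqref{adm}. We first improve the last bound in \eqref{adm}.

For $i<j$, Lemma \ref{lem-cone} on $[0,(i+2)T]$ gives $\norm{u-u_i[h]}\lesssim e^{-\nu T}\epsilon$ on $[iT,(i+1)T]$. So, for large $T$ independent of $j$, on this interval
\begin{equation}\label{improve}
|\tilde u|_T\le|\tilde u_i[h]|_T+\epsilon/4\le(C_1+1/4)\epsilon .
\end{equation}
If $j\ge1$, the coordinates $(p,v)$ of $\tilde u_{j-1}[h](jT)$ are holomorphic on $B_{j-1}$ and bounded by $C_1\epsilon$ in the norm defining $|\cdot|_T$. Since $u_{j-1}[h_0]=u^{h_0}$, the Schwarz lemma and \eqref{base} give
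\[|\tilde u_{j-1}[h](jT)|_T\le\epsilon/4+2C_1\theta\epsilon\le\epsilon/2\qquad(h\in B_j).\]
Hence $|\tilde u(jT)|_T\le\epsilon$ by \eqref{improve}. If $j=0$, then $|(I-P_+)u(0)|_T\le\epsilon$ by \eqref{base}. In both cases $(*)$ gives $|\tilde u|_T\le C_1\epsilon$ on $[jT,(j+2)T]$. Thus the inequality in \eqref{adm} is strict.

Consider the set of $h\in B_j$ for which \eqref{adm} has a solution. It contains $h_0$. It is closed in $B_j$, because $E_+$ is finite dimensional and the flow is continuous. By Lemma \ref{lem-cone}, the derivative of $P_+\tilde u((j+2)T)$ with respect to $P_+u(0)$ is injective, hence invertible. So the implicit function theorem and the strict inequality show that the set is open, and that the solution is holomorphic in $h$. The set is therefore all of $B_j$.
\end{proof}

By Lemma \ref{lem-cone}, for $t\le(j+2)T$,
\begin{equation}\label{conv}
\begin{aligned}
\norm{u_{j+1}[h](t)-u_j[h](t)}&\lesssim e^{-\nu((j+2)T-t)}&&(h\in B_{j+1}),\\
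\norm{u^h(t)-u_j[h](t)}&\lesssim e^{-\nu((j+2)T-t)}&&(h\in B_j\text{ real}).
\end{aligned}
\end{equation}
For the second line we must check that $\tilde u^h$ stays within $\varepsilon_1$ of $Q$. Proposition \ref{prop-real} gives $\norm{P_+\tau_su^h}\lesssim\norm h\lesssim\epsilon$ for all real $s$. Hence, if $\tilde u^h$ stays within $\varepsilon_1$ of $Q$ up to a multiple $t_1<(j+2)T$ of $t_0$, then Lemma \ref{lem-cone} and the Lipschitz continuity of the flow give $\norm{u^h-u_j[h]}\le C\epsilon\le\varepsilon_1/2$ up to $t_1+t_0$. The claim follows by induction.

\begin{lemma}\label{lem-bern}
Let $F$ be a map from an open subset of the real space $X$ to $H^1$, and let $R>0$ and $0<\theta\le1/2$. Assume that for each point $h_0$ there are holomorphic maps $F_j$, $j\ge0$, on the complex balls $\norm{h-h_0}<R\theta^j$ such that $\norm{F_0}\le1$, $\norm{F_{j+1}-F_j}\le\theta^{(k+2)j}$, and $\norm{F-F_j}\le\theta^{(k+2)j}$ at real points. Then $F$ is $C^k$, and $\norm{D^iF}\le3(i/(\theta R))^i$ for $1\le i\le k$.
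\end{lemma}

\begin{proof}
Put $H_0=F_0$ and $H_j=F_j-F_{j-1}$. Cauchy's estimate $\norm{D^iH_j(h_0)}\le(i/(R\theta^j))^i\sup\norm{H_j}$ shows that $\mathcal T_i(h_0)=\sum_jD^iH_j(h_0)$ converges for $i\le k$, with the stated bound for $i\geq1$. Let $\mathcal P_{h_0}$ be the polynomial of degree $k$ with these derivatives at $h_0$.

Let $h$ be real with $R\theta^{l+1}\le\norm{h-h_0}<R\theta^l$. Then $F(h)-\mathcal P_{h_0}(h)$ consists of $F-F_l$, the Taylor remainders of the $H_j$ with $j\le l$, and the Taylor polynomials of the $H_j$ with $j>l$. Its norm is at most a constant depending on $k,\theta$ times
\[\theta^{(k+2)l}+\sum_{j\le l}\theta^{(k+2)j+(k+1)(l-j)}+\sum_{j>l}\theta^{(k+2)j+k(l-j)}\lesssim\theta^{(k+1)l}.\]
So $F-\mathcal P_{h_0}=O(\norm{h-h_0}^{k+1})$, uniformly in $h_0$. Comparing $\mathcal P_{h_0}$ and $\mathcal P_{h_1}$ on the ball of radius $\norm{h_1-h_0}$ around $h_1$, we get $\mathcal T_i(h_1)-D^i\mathcal P_{h_0}(h_1)=O(\norm{h_1-h_0}^{k+1-i})$. Thus $\mathcal T_k$ is continuous, and $D\mathcal T_i=\mathcal T_{i+1}$ for $i<k$.
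\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (i)]
Let $T$ be a large multiple of $t_0$ with $e^{-\nu T}\le\theta^{k+2}$. Fix $t\ge0$ and put $l=\lfloor t/T\rfloor$. By \eqref{conv}, after division by a constant, Lemma \ref{lem-bern} applies to $F(h)=u^h(t)$ and $F_j=u_{l+j}[\,\cdot\,](t)$, with $R=\theta^{l+1}\kappa_2/T$. Hence $u^h(t)$ is $C^k$ in $h$ for $\norm h<\kappa_3/T$, and
\begin{equation}\label{deriv}
\norm{D_h^iu^h(t)}\le\bigl(CiT\theta^{-t/T}\bigr)^i,\qquad1\le i\le k .
\end{equation}
We take $t=0$ and $T\simeq k$. Since $G(h)=P_+u^h(0)$ and $k^k\le e^kk!$, this proves (i).
\end{proof}

\section{Cubic interaction of high frequency waves}

Fix $\vartheta\in C_0^\infty(0,1)$ with $\vartheta\ge0$ and $\vartheta\not\equiv0$. For $T\ge1$, $\Xi\ge1$ and an integer $|n|\le n_0$, put
\begin{equation}\label{zeta}
\zeta(t,x,y)=\vartheta(t-T)e^{i(\Xi x+ny/L)} .
\end{equation}
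Let $N\in L^{-1}\N$ satisfy $N\ge C\Xi^2$ with a large constant $C$. In this section the constants are independent of $T$, $\Xi$ and $N$.

We first produce $\zeta$ from three free waves. For nonempty $I\subset\{1,2,3\}$ and given $\phi_1,\phi_2,\phi_3$, define $r_I$ by $r_j=e^{tA_0}\phi_j$ and, for $|I|\ge2$,
\begin{equation}\label{rI}
(\partial_t-A_0)r_I=-\partial_x\sum_{\emptyset\ne J\subsetneq I}r_Jr_{I\setminus J},\qquad r_I(0)=0 .
\end{equation}
Let $\cF$ be the Fourier transform in $x$. We write $f=\cO(\delta)$ if $f=\varrho(t,x)e^{i\eta y}$ for some $\eta$, and
\[\int(1+|\xi|)^s|\cF\varrho(t,\xi)|\,d\xi\le C_s(\Xi+t)^{C_s}\delta\qquad\text{for all }s,t\ge0 .\]
Such bounds can be multiplied. They are preserved by $\partial_x$ and by the Duhamel integral of $e^{tA_0}$.

\begin{lemma}\label{lem-free}
There are $\phi_j\in X\cap C_0^\infty$, each with a single $y$-frequency $\eta_j$, such that $|\eta_j|\ge N$, $\norm{\phi_j}\lesssim\Xi^CN^2$, $r_j=\cO(1)$, $r_{jk}=\cO(N^{-2})$ and
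\[|N^2r_{123}-\zeta|\lesssim(\Xi+t)^C(1+|x|)N^{-1} .\]
\end{lemma}

\begin{proof}
Put $(\xi_0,\eta_0)=(\Xi,n/L)$, $(\eta_1,\eta_2,\eta_3)=(N,2N,\eta_0-3N)$, $\xi_1=0$ and $\xi_2=\Xi-\xi_3$. Write $\omega_j=\omega(\xi_j,\eta_j)$ and $\Theta_j=\xi_jx+\eta_jy+\omega_jt$. For $|\xi_3|\le\Xi$,
\[\omega_1+\omega_2+\omega_3-\omega_0=N^2(4\Xi+5\xi_3)+O(\Xi N).\]
So we can choose $\xi_3=-\frac45\Xi+O(\Xi/N)$ such that $\Theta_1+\Theta_2+\Theta_3=\Theta_0$.

For a phase $\Theta=\xi x+\eta y+\tau t$ and an amplitude $b(t,x)$, we have
\begin{equation}\label{conj}
(\partial_t-A_0)(be^{i\Theta})=(id\,b+\mathcal Db)e^{i\Theta},\qquad\mathcal D=\partial_t-V\partial_x+3i\xi\partial_x^2+\partial_x^3,
\end{equation}
where $d=\tau-\omega(\xi,\eta)$ and $V=3\xi^2+\eta^2+c^*$. For $\Theta_j$, $j=1,2,3$, this speed is $V_j=j^2N^2+O(N)$.

Take $\chi\in C_0^\infty(0,1)$ equal to $1$ on the support of $\vartheta$, and put
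\[
\chi_1(t)=\chi_2(t)=\chi(t-T),\qquad\chi_3(t)=\frac i{4\Xi}\frac d{dt}\bigl(\vartheta(t-T)e^{-i\omega_0t}\bigr),
\]
\[b_j=\chi_j(t+x/V_j),\qquad e_j=b_je^{i\Theta_j},\qquad\phi_j=e_j|_{t=0}.\]
Then $P_+\phi_j=0$, $\norm{\phi_j}\lesssim\Xi^CN^2$, and
\begin{equation}\label{slow}
\partial_t^l\partial_x^sb_j=\cO(N^{-2s})\qquad(l,s\ge0).
\end{equation}
By \eqref{conj}, $r_j=e_j+\cO(N^{-4})$. The $b_j$ have disjoint supports at $t=0$, since $V_{j+1}/V_j>2\ge(T+1)/T$.

Let $\{j,k,l\}=\{1,2,3\}$. For the phase $\Theta_j+\Theta_k=\Theta_0-\Theta_l$, the number $d$ is
\[d_l=\omega_0-\omega_l-\omega(\Xi-\xi_l,\eta_0-\eta_l)=-\Xi\,l^2N^2(1+O(N^{-1})).\]
Write $-2\partial_x(e_je_k)=fe^{i(\Theta_j+\Theta_k)}$. The amplitude $f$ satisfies \eqref{slow}, and $\mathcal D$ preserves this property. The amplitude $(id_l)^{-1}f-(id_l)^{-2}\mathcal Df$ vanishes at $t=0$, and by \eqref{conj} it gives a solution of the equation of $r_{jk}$ up to $\cO(N^{-4})$. Hence
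\[r_{jk}=-\frac{2(\Xi-\xi_l)}{d_l}\,e_je_k+\cO(N^{-4}).\]
The three coefficients do not cancel:
\[\sum_{l=1}^3-\frac{2(\Xi-\xi_l)}{d_l}=\frac2{N^2}\Bigl(1-\frac15+\frac15\Bigr)+O(N^{-3}).\]
Therefore $(\partial_t-A_0)r_{123}=-4i\Xi N^{-2}b_1b_2b_3e^{i\Theta_0}+\cO(N^{-3})$. For the phase $\Theta_0$ we have $d=0$ and $V=O(\Xi^2)$, so \eqref{conj} and \eqref{slow} give
\[N^2r_{123}=-4i\Xi\,e^{i\Theta_0}\int_0^t(b_1b_2b_3)(t',x)\,dt'+\cO(N^{-1}).\]
Replacing $x$ by $0$ in the integrand costs $O((\Xi+t)^C|x|N^{-2})$ and turns the main term into $\zeta$.
\end{proof}

We now add the solitary wave. Let $h$ be real and small, let $u=u^h$, and use the frame \eqref{frame} associated with $h$. We assume that
\begin{equation}\label{loc}
\sup_{t\ge0}\norm{\tilde u}_{L^2(t,t+1;H^2_\beta)}\le\Lambda\qquad\text{for }\beta=\alpha/8\text{ and }\beta=\alpha .
\end{equation}
For $\tilde z$, the equation $z_t=A_0z-2\partial_x(uz)+f$ takes the form \eqref{pert} with $\ell=\dot\rho$ and $w=-2(\tilde u-Q)$. These coefficients are small by Proposition \ref{prop-real}. Put $\gamma=\lambda_*/4$. For any bounded function $\zeta$, let $z$ be the solution of
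\begin{equation}\label{resp}
z_t=A_0z-2\partial_x(uz)-2\partial_x(u\zeta),\qquad z(0)\in E_+,\qquad\norm{\tilde z}_{1,\alpha/2,3\gamma}<\infty,
\end{equation}
given by Lemma \ref{lem-pert}. We define the response to $\zeta$ by $\cR_h\zeta=z(0)$.

\begin{proposition}\label{prop-probe}
Let $\zeta$ be given by \eqref{zeta}, and let $\phi_j$ be as in Lemma \ref{lem-free}. For all sufficiently small real $h$ satisfying \eqref{loc},
\[\norm{N^2D^3G(h)[\phi_1,\phi_2,\phi_3]-\cR_h\zeta}\le C_\Lambda\Xi^CN^{-1} .\]
\end{proposition}

Note that the $\phi_j$ do not depend on $h$.

\begin{proof}
In this proof $\lesssim$ allows a factor $C_\Lambda\Xi^C$. Let $u_I$ be the derivative of $u^h$ in the directions $\phi_j$, $j\in I$, and put $z_I=u_I-r_I$. Then $z_I(0)\in E_+$ is the corresponding derivative of $G$, and
\[
(\partial_t-A_0)z_I+2\partial_x(uz_I)=-\partial_x\Bigl(2ur_I+\sum_{\emptyset\ne J\subsetneq I}(2r_J+z_J)z_{I\setminus J}\Bigr).
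\]
We apply Lemma \ref{lem-pert} to $\tilde z_I$ with the time exponent $|I|\gamma$, successively for $|I|=1,2,3$. Its uniqueness statement applies for two reasons. First, $\norm{uz_I}_{L^2_\beta}\lesssim\norm u_{H^1_\beta}\norm{z_I}$, so the Duhamel formula for $e^{tA_0}$ shows that $z_I\in L^2_{\rm loc}L^2_\beta$ for the weights used below. Second, \eqref{deriv} with $k=3$ and a large fixed value of the parameter $T$ there gives $\norm{u_I(t)}=O(e^{\gamma t/2})$ for small $h$, while $\norm{r_I(t)}$ grows at most polynomially.

We drop the tildes, and write $[z]_{\beta,\gamma}=\norm z_{1,\beta,\gamma}+\sup_te^{-\gamma t}\norm z_{L^2_\beta}$. We need two inequalities:
\begin{gather}
\norm{zz'}_{0,2\beta,\gamma'+\gamma''}\lesssim[z]_{\beta,\gamma'}[z']_{\beta,\gamma''},\label{lady}\\
\norm{\partial_x(fr_j)}_{H^{-s}_\beta}\lesssim(1+t)^CN^{-s}\norm f_{H^s_\beta},\qquad s=1,2.\label{osc}
\end{gather}
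The first follows from $\norm f_{L^4}^2\lesssim\norm f_{L^2}\norm f_{H^1}$. For the second, split $f$ at the $y$-frequency $N/2$. The low part times $r_j$ has only $y$-frequencies of size at least $N/2$, and the high part is $O(N^{-s}\norm f_{H^s_\beta})$ in $L^2_\beta$.

In the following estimates, each term containing some $r_J$ has a spare factor $e^{-\gamma t}$, which absorbs the powers of $t$. By \eqref{loc}, \eqref{osc} and Lemma \ref{lem-pert} with $s=0$ and $s=1$,
\[\norm{z_j}_{0,\beta,\gamma}\lesssim N^{-2},\qquad[z_j]_{\beta,\gamma}\lesssim N^{-1}\qquad(\beta=\alpha/8,\ \alpha/4,\ \alpha/2).\]
Together with \eqref{lady}, this shows that $ur_{jk}$, $r_jz_k$ and $z_jz_k$ are $\lesssim N^{-2}$ in $\norm\cdot_{0,\beta,2\gamma}$ for $\beta=\alpha/4$ and $\beta=\alpha/2$. Hence $[z_{jk}]_{\beta,2\gamma}\lesssim N^{-2}$ for these $\beta$.

Finally, $z_{123}$ solves \eqref{resp} with $N^{-2}\zeta$ in place of $\zeta$, up to source terms which are multiples of
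\[\partial_x\bigl(u(r_{123}-N^{-2}\zeta)\bigr),\qquad\partial_x(r_lz_{jk}),\qquad\partial_x(r_{jk}z_l),\qquad\partial_x(z_lz_{jk}).\]
Each of them is $\lesssim N^{-3}$ in $\norm\cdot_{-1,\alpha/2,3\gamma}$. For the first we use Lemma \ref{lem-free}, \eqref{loc}, $|\rho(t)|\le t$ and $(1+|x|)e^{\alpha x/2}\lesssim e^{\alpha x/8}+e^{\alpha x}$. For the second we use \eqref{osc}, for the third $r_{jk}=\cO(N^{-2})$, and for the last \eqref{lady}. Lemma \ref{lem-pert} now gives $\norm{z_{123}(0)-N^{-2}\cR_h\zeta}\lesssim N^{-3}$.
\end{proof}

\section{Optimality of the regularity}

We first apply Proposition \ref{prop-probe} along the branch of line solitary waves.

\begin{proof}[Proof of Theorem \ref{thm-main} (ii)]
Put $h_\sigma=Q_{c^*+\sigma}-Q\in X$. By Theorem \ref{thm-Y} (c), $u^{h_\sigma}(t)=\tau_{\sigma t}Q_{c^*+\sigma}$ for small real $\sigma$, and \eqref{loc} holds uniformly. The number $\lambda_1$ is an isolated, algebraically simple eigenvalue of $-(\cL+L^{-2})\partial_x$. Analytic perturbation theory therefore gives holomorphic $\lambda(\sigma)$ and $\psi_\sigma\in H^3(\R)\setminus\{0\}$, real for real $\sigma$, with $\lambda(0)=\lambda_1$ and
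\begin{equation}\label{psi}
\psi_\sigma'''-(c^*+\sigma+L^{-2})\psi_\sigma'+2Q_{c^*+\sigma}\psi_\sigma'=\lambda(\sigma)\psi_\sigma .
\end{equation}
Take $n=1$ in \eqref{zeta}. Pairing the equation of $\tilde z$ in \eqref{resp} with $\psi_\sigma e^{-iy/L}$, we find
\[(\cR_{h_\sigma}\zeta,\psi_\sigma e^{-iy/L})=H_T(\sigma):=e^{(i\Xi\sigma-\lambda(\sigma))T}H_0(\sigma),\]
where
\[H_0(\sigma)=-4\pi L\int_0^1e^{(i\Xi\sigma-\lambda(\sigma))t}\vartheta(t)\,dt\int_\R e^{i\Xi x}Q_{c^*+\sigma}\psi_\sigma'\,dx .\]
Let $\Xi$ be large, $k=\lceil\Xi\rceil$ and $T\in\{1,\dots,k+1\}$. Put
\[F_T(\sigma)=N^2\bigl(D^3G(h_\sigma)[\phi_1,\phi_2,\phi_3],\psi_\sigma e^{-iy/L}\bigr).\]
By Proposition \ref{prop-probe}, $|F_T-H_T|\le C^kN^{-1}$ for small real $\sigma$.

We first pass from this bound to a bound on the $k$-th derivative. Since $h_\sigma$ and $\psi_\sigma$ are holomorphic, the chain rule and Cauchy's estimate give, for $l\ge k$,
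\begin{equation}\label{chain}
\frac{|F_T^{(l)}(\sigma)|}{l!}\le C^lN^8\sum_{j\le l}\frac{\norm{D^{j+3}G(h_\sigma)}}{j!} .
\end{equation}
Take $l=18k$. By (i), the right side is at most $N^8(Ck)^l$ for $|\sigma|\le1/(Ck)$. The same bound holds for $|H_T^{(l)}|/l!$, because $|H_T|\le C^k$ on the complex disc $|\sigma|\le1/k$. Put $\delta=(Ck)^{-1}N^{-1/(2k)}$. On $[-\delta,\delta]$, the Taylor polynomial of $F_T-H_T$ of degree $l-1$ has remainder at most $N^8N^{-9}$, so it is bounded by $C^kN^{-1}$. By Bernstein's inequality, its maximum on the complex disc $|\sigma|\le\delta$ is at most $3^l$ times larger. Hence
\begin{equation}\label{err}
|(F_T-H_T)^{(k)}(0)|\le k!\,(Ck)^kN^{-1/2} .
\end{equation}

Suppose that (ii) is false, and let $0<\varepsilon<1$. Then $\norm{D^{j+3}G(0)}/j!\le C_\varepsilon\varepsilon^{17j}j!$ for all $j$. Since $j!\le k!/(k-j)!$, the sum of these numbers over $j\le k$ is at most $C_\varepsilon\varepsilon^{17k}k!$. We take $N\simeq\varepsilon^{-2k}$, which is allowed for large $k$. Then \eqref{chain} with $l=k$ and \eqref{err} give
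\[|H_T^{(k)}(0)|\le C_\varepsilon\,k!\,(C\varepsilon k)^k,\]
with $C$ independent of $\varepsilon$. Now $e^{\lambda_1T}H_T^{(k)}(0)$ is a polynomial in $T$ of degree at most $k$, and its coefficient of $T^k$ is $(i\Xi-\lambda'(0))^kH_0(0)$. Taking its $k$-th difference over $T=1,\dots,k+1$, we obtain
\[k!\,\Xi^k|H_0(0)|\le2^ke^{\lambda_1(k+1)}C_\varepsilon\,k!\,(C\varepsilon k)^k .\]
Thus $|H_0(0)|\le C_\varepsilon(C\varepsilon)^k$. Since $\varepsilon$ is arbitrary and $Q\psi_0'$ is real, $\cF(Q\psi_0')$ decays faster than any exponential. By \eqref{psi}, $\lambda_1|\cF\psi_0|\le2|\cF(Q\psi_0')|$. So $\psi_0$ is entire and belongs to $H^\infty$ on each horizontal line.

The meromorphic function $Q$ has the period $2\pi i/\sqrt{c^*}$. Hence $\psi_0(\cdot+2\pi i/\sqrt{c^*})$ also solves \eqref{psi} with $\sigma=0$, and by simplicity it is a multiple of $\psi_0$. This means that $e^{-2\pi\xi/\sqrt{c^*}}\cF\psi_0(\xi)$ is a constant multiple of $\cF\psi_0(\xi)$. So $\psi_0=0$, a contradiction.
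\end{proof}

In the rest of the paper $c^*$ is critical. Fix a small $\sigma_0>0$. For $0\le s\le\sigma_0$ put
\[h(s)=\Phi(0,\sigma_0,(s,0))-Q\in X .\]
By Theorem \ref{thm-Y} (b) and (c), $G$ commutes with translations in $y$. Since $E_+$ contains no nonzero function of period $2\pi L/n_*$, we have $G(h(s))=0$. Let $q_s(t)$ be the position of $u^{h(s)}$ given by Proposition \ref{prop-real}. Then $q_s(0)=0$ and $q_0(t)=\sigma_0t$. The next lemma shows that an exponentially small $s$ changes the position substantially. Its proof is a rough form of the normal form computation of Pelinovsky \cite{P}.

\begin{lemma}\label{lem-drift}
The solutions $u^{h(s)}$ satisfy \eqref{loc} uniformly. Moreover, there is $\kappa_4>0$ such that, for all large $T$ and $s=e^{-\sigma_0T/(2m_2)}$,
\[q_s(T)-q_0(T)\ge\kappa_4\sigma_0T .\]
\end{lemma}

\begin{proof}
We use the notation of Proposition \ref{prop-real}, and put $\bar a(t)=\max_{[0,t]}|a|$. We have $v(0)=0$, and $P_+v=0$ by periodicity. Also
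\[|\dot q|+|\sigma|+\bar a^2+\norm v\lesssim\sigma_0,\qquad|g|\lesssim\sigma_0\bar a .\]
Let $\beta=\alpha/8$ or $\beta=\alpha$. An $H^1$ solution with data in $L^2_\beta$ belongs to $C([0,\infty);L^2_\beta)$ \cite[Proposition 2.2]{Y1}. So Lemma \ref{lem-pert}, applied to \eqref{veq}, shows that $v\in L^2_{\rm loc}([0,\infty);H^2_\beta)$. By \eqref{veq} and \eqref{mod},
\[v_t=Av-D\Phi(0)\mu+\partial_x(g\cdot Z)+f,\]
where $\norm f_{H^{j-2}_\beta}\lesssim\sigma_0^{1/2}(\norm v_{H^j_\beta}+|g|)$ for $j=1,2$. We apply \eqref{stable} on $[0,t]$ with Sobolev index $2$ and exponent $-\gamma_0$, use \eqref{pi0}, and absorb the small term. This gives
\[\norm{v(t)}_{H^1_\beta}+\norm v_{L^2(\max\{t-1,0\},t;H^2_\beta)}\lesssim\sigma_0\bar a(t).\]
In particular, \eqref{loc} holds and $|\mu|\lesssim\sigma_0^{3/2}$.

Conservation of mass and \eqref{expand} give $m_1(\sigma-\sigma_0)=\frac58|a|^2+O(\sigma_0^{3/2})$. Hence
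\begin{equation}\label{speed}
\dot q-\sigma_0=\frac5{8m_1}|a|^2+O(\sigma_0^{3/2}).
\end{equation}
Put $a^\sharp=a+(v,Y)/m_2=a+O(\sigma_0\bar a)$. We pair the equation of $v$ with $Y$. Since $(Av,Y)=0$, this gives
\[m_2\dot a^\sharp=-g+O(\sigma_0^{3/2}\bar a)=\tfrac54\sigma_0a^\sharp+O\bigl(|a^\sharp|^3+\sigma_0^{3/2}\bar a\bigr).\]
So there is $\kappa_5>0$ such that, for small $\sigma_0$,
\[\frac d{dt}|a^\sharp|\ge\frac{\sigma_0}{m_2}|a^\sharp|\qquad\text{whenever}\quad\sigma_0^{1/4}\bar a\le|a^\sharp|\le\kappa_5\sigma_0^{1/2}.\]
As long as $|a^\sharp|$ has been increasing, we have $\bar a\le2|a^\sharp|$. Therefore $|a^\sharp|$ grows from $s$ to $\kappa_5\sigma_0^{1/2}$ before the time $m_2\sigma_0^{-1}\log(1/s)=T/2$. It never falls below this level afterwards, because $\bar a\lesssim\sigma_0^{1/2}$. Integrating \eqref{speed} over $[0,T]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (iii)]
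We first describe the response of $u=u^h$, $h=h(s)$, to bounded functions $\zeta$ supported in $T\le t\le T+1$. Let $z^T$ be the solution of the equation in \eqref{resp} on $[T,\infty)$, with $\tilde z^T(T)\in E_+$, given by Lemma \ref{lem-pert}. Put $\cR_h^T\zeta=\tilde z^T(T)$. By \eqref{loc},
\begin{equation}\label{far}
\norm{\cR_h^T\zeta}\lesssim\norm{\tilde u\tilde\zeta}_{L^2L^2_{\alpha/2}}\lesssim\sup\bigl|e^{-3\alpha|x|/8}\tilde\zeta\bigr| .
\end{equation}
If $\zeta(t)=\tau_{q_s(T)}\zeta^0(t-T)$, then the equation of $P_+\tilde z^T$ gives
\begin{equation}\label{near}
\cR_h^T\zeta=2\int_0^1e^{-tA}P_+\partial_x(Q\zeta^0)\,dt+O\bigl(\sigma_0^{1/2}\sup(|\zeta^0|+|\zeta^0_x|)\bigr).
\end{equation}
For $1\le|n|\le n_0$, let $\psi^n=(\cL+n^2/L^2)f_{|n|}(-\,\cdot)$ be the adjoint eigenfunction. The function $\cF(Q\partial_x\psi^n)$ is real analytic and not identically zero. So there is $k_n$ with $\cF k_n\in C_0^\infty(1,2)$ and $\int k_nQ\partial_x\psi^n\,dx\ne0$. Let $\mathcal Z$ be the span of the functions $\vartheta(t)k_n(x)e^{iny/L}$. The integral in \eqref{near} maps these functions to nonzero multiples of $f_{|n|}e^{iny/L}$. Hence, for small $\sigma_0$, the map $\zeta^0\mapsto\cR_h^T\zeta$ is an isomorphism from $\mathcal Z$ onto $E_+$, and its inverse is bounded uniformly in $s$ and $T$.

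If $\cR_h^T\zeta=0$, then extending $z^T$ by zero shows that $\cR_h\zeta=0$. Therefore $\cR_h\zeta=B\cR_h^T\zeta$ for a linear map $B=B(s,T)$ of $E_+$. We claim that
\begin{equation}\label{lower}
\norm B\ge e^{-C_2T},
\end{equation}
with $C_2$ independent of $\sigma_0$, $s$ and $T\geq1$. Indeed, let $z$ be the solution of \eqref{resp}. Lemma \ref{lem-pert}, applied to $\tilde z-\tilde z^T$ on $[T,\infty)$, gives $\norm{\cR_h^T\zeta}\lesssim\norm{\tilde z(T)}_{L^2_{\alpha/2}}$. By \eqref{energy} on $[0,T]$, the right side is at most $e^{CT}\norm{\cR_h\zeta}$. This proves \eqref{lower}.

Now assume that $G$ is $C^{k+3}$ near $h(0)=Q_{c^*+\sigma_0}-Q$, where $k\geq1$. We let $T\to\infty$, and the implicit constants may depend on $k$ and $\sigma_0$. Put $\delta=e^{-\sigma_0T/(2m_2)}$. By Lemma \ref{lem-drift} and continuity, there are $s_0,\dots,s_k\in[0,\delta]$ with
\[q_{s_j}(T)=\sigma_0T+j\kappa_4\sigma_0T/k .\]
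The coefficients $\prod_{i\ne j}(s_j-s_i)^{-1}$ of the $k$-th divided difference have modulus at least $\delta^{-k}$. Let $c_j$ be these coefficients, normalized so that $\max|c_j|=1$. Then
\[\Bigl\lVert\sum_jc_jF(s_j)\Bigr\rVert\le\delta^k\sup_{[0,\delta]}\norm{F^{(k)}}\]
for every $C^k$ function $F$. We apply this to $F(s)=N^2D^3G(h(s))[\phi_1,\phi_2,\phi_3]$ with $1\le\Xi\le2$ and $N\simeq\delta^{-k/9}$. By Proposition \ref{prop-probe},
\begin{equation}\label{small}
\Bigl\lVert\sum_jc_j\cR_{h(s_j)}\zeta\Bigr\rVert\lesssim N^8\delta^k+N^{-1}\lesssim\delta^{k/9}
\end{equation}
for the functions \eqref{zeta}. Integrating in $\Xi$, we obtain \eqref{small} also for $\zeta(t)=\tau_{x_0}\zeta^0(t-T)$, uniformly for $x_0\in\R$ and for $\zeta^0$ in a bounded subset of $\mathcal Z$.

Choose $j$ for which $\Gamma=|c_j|\,\norm{B(s_j,T)}$ is largest. By \eqref{lower}, $\Gamma\ge e^{-C_2T}$. Take $x_0=q_{s_j}(T)$, and choose $\zeta^0$ such that $\cR^T_{h(s_j)}\zeta$ is a unit vector at which $B(s_j,T)$ attains its norm. For $i\ne j$ we have $|q_{s_i}(T)-x_0|\to\infty$, so $\cR^T_{h(s_i)}\zeta\to0$ by \eqref{far}. Hence the left side of \eqref{small} is at least $\Gamma/2$ for large $T$. It follows that
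\[e^{-C_2T}\lesssim e^{-k\sigma_0T/(18m_2)}\qquad\text{as }T\to\infty,\]
that is, $k\le18m_2C_2/\sigma_0$. This proves (iii).
\end{proof}

\end{document}
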